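# The exact bulk gap of the PVBS models, and a classification of their gapped domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the spectral gap of the Product Vacua with Boundary States (PVBS) models on $\mathbb Z^d$ and on large tori, for every dimension, every number of species and all non-critical parameters. For $d=1$ this proves a conjecture of Bachmann and Nachtergaele. We also show that on every connected subset of $\mathbb Z^d$ the gap is comparable to the smallest single-species gap. From this we derive a necessary and sufficient geometric condition for an infinite domain to be gapped.

## 1. Introduction

### 1.1 The model

Fix $d,n\ge1$ and parameters $\lambda_i^{(k)}>0$ for $1\le i\le n$, $1\le k\le d$. Put $\lambda_0^{(k)}=1$. Each site carries $\mathbb C^{n+1}$, where $|0\rangle$ is a vacancy and $|i\rangle$ is a particle of species $i$. Let $h^{(k)}$ be the orthogonal projection onto the span of
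$$\lambda_a^{(k)}|ab\rangle-\lambda_b^{(k)}|ba\rangle\quad(0\le a<b\le n),\qquad |ii\rangle\quad(1\le i\le n).$$

A *domain* is a connected subset of $\mathbb Z^d$, finite or infinite, with at least two sites. A *torus* is $\mathbb T=\prod_k\mathbb Z/\ell_k\mathbb Z$ with $\ell:=\min_k\ell_k\ge3$. For a domain or torus $\Lambda$, set
$$H_\Lambda=\sum_{k=1}^d\ \sum_{x:\ x,\,x+e_k\in\Lambda}h^{(k)}_{x,x+e_k}.$$

The Hilbert space has an orthonormal basis indexed by the configurations $\eta:\Lambda\to\{0,\dots,n\}$ with finitely many particles. The empty configuration is the vacuum $\Omega$. The particle numbers $N_1,\dots,N_n$ are conserved, and $H_\Lambda$ is the direct sum of its bounded restrictions to their joint eigenspaces, called *sectors*. For infinite $\Lambda$, this is the GNS Hamiltonian of the vacuum.

For $A\ge0$ let $\operatorname{gap}A=\inf(\operatorname{spec}A\setminus\{0\})$, and write $\gamma(\Lambda)=\operatorname{gap}H_\Lambda$. Define $t_a^k=\log\lambda_a^{(k)}$, $t_a=(t_a^1,\dots,t_a^d)$, and
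$$\varepsilon_a^k=1-\operatorname{sech}t_a^k=\frac{(1-\lambda_a^{(k)})^2}{1+(\lambda_a^{(k)})^2},\qquad \varepsilon_a=\sum_{k=1}^d\varepsilon_a^k,\qquad \varepsilon_*=\min_{1\le i\le n}\varepsilon_i .$$
Thus $\varepsilon_*>0$ unless some species has all $d$ of its parameters equal to $1$.

### 1.2 Previous results

To my knowledge, the best previous results are the following.

* **$d=1$.** Bachmann and Nachtergaele [1, 2] proved a uniform gap for open chains when all $\lambda_i\neq1$. They conjectured in [1] that the exact gap in the thermodynamic limit is $\varepsilon_*$.
* **$n=1$.** Bachmann, Hamza, Nachtergaele and Young [3] proved $\gamma(\mathbb Z^d)\le\varepsilon_*$, and a uniform gap on boxes when no parameter equals $1$ (see also [7]). Bishop, Nachtergaele and Young [4] determined when $\mathbb Z^d$ and its half-spaces are gapped.
* **$n=2$.** Bishop [5] proved that $\gamma(\mathbb Z^d)>0$ if and only if $\varepsilon_*>0$. He predicted extensions to all $n$ and to half-spaces, and raised the question of polyhedral and curved boundaries.
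* **$n\ge3$, $d\ge2$.** Lemm and Nachtergaele [6] proved a uniform gap on the tori $(\mathbb Z/2L\mathbb Z)^d$ under the assumption $\frac12\delta^i\le\lambda_i^{(k)}\le2\delta^i$, with $\delta$ below a small constant $c_{d,n}$.

### 1.3 New results

We write $\mathbb N=\{0,1,2,\dots\}$.

**Theorem 1 (exact gap).** For all $d,n\ge1$ and all positive parameters:

(a) $\gamma(\mathbb Z^d)=\varepsilon_*$. More generally, for $0\le d'<d$,
$$\gamma(\mathbb N^{d'}\times\mathbb Z^{d-d'})=\min_i\Big(\sum_{k\le d',\ t_i^k>0}\varepsilon_i^k+\sum_{k>d'}\varepsilon_i^k\Big).$$

(b) On $\mathbb Z^d$, and on every torus with $\ell\ge n+2$, we have $H\ge\frac1{5n^3}\sum_i\varepsilon_iN_i$.

(c) If $\varepsilon_*>0$ and $\ell\ge5n^3$, then $\Omega$ is the unique ground state on $\mathbb T$ and
$$\gamma(\mathbb T)=\varepsilon_* .$$
If $\varepsilon_*=0$, then $\gamma(\mathbb T)\le1-\cos(2\pi/\ell)$ for every torus.

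Each fixed torus has a positive gap. Hence the conclusion of the main theorem of [6] holds **if and only if** $\varepsilon_*>0$, and Theorem 1 gives the exact gap for all $L\ge 5n^3/2$.

For a domain $\Lambda$, let $\gamma_i(\Lambda)$ be the gap of the model containing only species $i$. Let $K_i$ be the restriction of $H_\Lambda$ to the sector with a single particle, of species $i$. Put $\kappa_i=\operatorname{gap}K_i$ and $\kappa(\Lambda)=\min_i\kappa_i$.

**Theorem 2 (arbitrary domains).** There is $c>0$, depending only on $d$, $n$ and the parameters, such that every domain $\Lambda$ satisfies
$$c\min_i\gamma_i(\Lambda)\le\gamma(\Lambda)\le\min_i\gamma_i(\Lambda),\qquad c\,\kappa(\Lambda)^{1+d/2}\le\gamma(\Lambda)\le\kappa(\Lambda).$$

Let $\operatorname{dist}$ be the graph distance in $\Lambda$, and let $B(x,R)$ be the corresponding closed ball. Call $x\in\Lambda$ an *$R$-trap* for species $i$ if $t_i\cdot(y-x)<1$ for all $y\in B(x,R)$.

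**Theorem 3 (classification).** An infinite domain $\Lambda$ has $\gamma(\Lambda)>0$ if and only if there is an $R$ such that every species has only finitely many $R$-traps.

**Corollary 4.** For every $n$:

(a) For $d\ge2$ and $m\in\mathbb R^d\setminus\{0\}$, the half-space $\{x\in\mathbb Z^d:m\cdot x\ge0\}$ is gapped if and only if no $t_i$ has the form $-sm$ with $s\ge0$.

(b) The orthant $\mathbb N^d$ is gapped if and only if $\max_kt_i^k\ne0$ for every $i$.

(c) Boxes with free boundary conditions are uniformly gapped if and only if all $\lambda_i^{(k)}\ne1$.

Part (a) confirms the prediction in [5]. Part (c) gives the free-boundary extension anticipated in [6], without any smallness assumption.

## 2. Preliminaries

Operator inequalities on infinite domains are understood as form inequalities. It suffices to check them on finite linear combinations of basis vectors.

On a domain, put $\pi(\eta)=\exp(2\sum_xt_{\eta_x}\cdot x)$ and write $\psi=\sqrt\pi f$. The definition of $h^{(k)}$ gives
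$$\langle\psi,H_\Lambda\psi\rangle=\sum_{\{\eta,\eta'\}}\frac{\pi(\eta)\pi(\eta')}{\pi(\eta)+\pi(\eta')}|f(\eta)-f(\eta')|^2+\sum_\eta D(\eta)\pi(\eta)|f(\eta)|^2. \tag{1}$$
The first sum runs over pairs related by a *swap*, that is, an exchange of the contents of two adjacent sites. The number $D(\eta)$ counts the edges joining two particles of the same species.

The edge transpositions of a finite connected graph generate all its permutations. So a zero-energy $f$ is constant on each sector, and it vanishes on sectors with some $N_i\ge2$.

For a finite set $B$ and $M\subseteq\{1,\dots,n\}$, let $\Psi_M^B=\sum_\eta\sqrt{\pi(\eta)}\,|\eta\rangle$. The sum is over configurations on $B$ with one particle of each species in $M$ and no others. We recover the description in [3]: for finite connected $B$,
$$\ker H_B=\operatorname{span}\{\Psi_M^B:M\subseteq\{1,\dots,n\}\}. \tag{2}$$
These vectors are orthogonal, and all are nonzero if $|B|\ge n$.

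For a fixed species $i$ and an edge $e=(x,x+e_k)$, write $\lambda=\lambda_i^{(k)}$ and set
$$\nabla_e\phi=\frac{\phi(x+e_k)-\lambda\phi(x)}{\sqrt{1+\lambda^2}}.$$
Then $\langle\phi,K_i\phi\rangle=\sum_e|\nabla_e\phi|^2$ and $0\le K_i\le2d$. On $\mathbb Z^d$ or a torus, $K_i$ is the Fourier multiplier
$$\sum_{k=1}^d\big(1-\operatorname{sech}(t_i^k)\cos\xi_k\big). \tag{3}$$
Its minimum is $\varepsilon_i$, attained at $\xi=0$.

## 3. The exact gap

We first bound $H$ below by a diagonal operator that dominates a weighted perimeter of the occupied set.

### 3.1 A two-site inequality

Fix a direction $k$, and drop it from $h^{(k)}$ and $t_a^k$. Let $\tau_a=\tanh t_a$ and $\tau_a^+=\max(\tau_a,0)$. Define diagonal one-site operators by $G(a)=\tau_a/2$ and $G^+(a)=\tau_a^+/2$. Define a diagonal two-site operator by
$$W(a,b)=\tfrac12\Big(1-\sqrt{1-(|\tau_a|-|\tau_b|)^2}\Big).$$
It satisfies
$$W(a,0)=W(0,a)=\tfrac12\varepsilon_a^k,\qquad W(a,b)\ge\tfrac14(|\tau_a|-|\tau_b|)^2. \tag{4}$$
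Finally, let $W^+(a,0)=W^+(0,a)=\frac12\varepsilon_a^k$ when $t_a>0$, and let all other entries of $W^+$ vanish.

**Lemma 5.** We have
$$h\ge G\otimes1-1\otimes G+W\qquad\text{and}\qquad h\ge G^+\otimes1-1\otimes G^++W^+ .$$

*Proof.* Each $|aa\rangle$ is an eigenvector of $h\ge0$, and both right sides vanish on it. For $a\ne b$, put $s=t_a-t_b$ and $\Delta=\tau_a-\tau_b$. In the basis $|ab\rangle,|ba\rangle$,
$$h-G\otimes1+1\otimes G=\frac12\begin{pmatrix}1+\tanh s-\Delta&-\operatorname{sech}s\\-\operatorname{sech}s&1-\tanh s+\Delta\end{pmatrix}. \tag{5}$$
The smaller eigenvalue is $\frac12(1-\sqrt{1-Q(\Delta)})$, where $Q(z)=2z\tanh s-z^2$. Since $\tanh s=\Delta/(1-\tau_a\tau_b)$,
$$Q(\Delta)=(\tau_a-\tau_b)^2\,\frac{1+\tau_a\tau_b}{1-\tau_a\tau_b}.$$
With $\alpha=|\tau_a|$ and $\beta=|\tau_b|$, we need $Q(\Delta)\ge(\alpha-\beta)^2$. This is clear if $\tau_a\tau_b\ge0$. Otherwise it follows from
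$$(\alpha+\beta)^2(1-\alpha\beta)-(\alpha-\beta)^2(1+\alpha\beta)=2\alpha\beta(2-\alpha^2-\beta^2)\ge0.$$

For the second inequality, replace $\Delta$ in (5) by $\Delta^+=\tau_a^+-\tau_b^+$, which lies between $0$ and $\Delta$. Concavity of $Q$ gives $Q(\Delta^+)\ge0$. If $b=0$, then $Q(\Delta^+)=(\tau_a^+)^2$, which gives the nonzero entries of $W^+$. ∎

Sum the first inequality over all edges of $\mathbb Z^d$ or of a torus. The terms involving $G$ telescope, so
$$H\ge V:=\sum_eW_e . \tag{6}$$

**Lemma 6.** Let $\eta$ be a configuration with $N\ge1$ particles, either on $\mathbb Z^d$ or on a torus with $N<\ell$. Then $V(\eta)\ge\varepsilon_*$.

*Proof.* Start at an occupied site, and take steps in $\{e_1,\dots,e_d\}$ to occupied sites for as long as possible. No site is revisited. Indeed, $\mathbb Z^d$ has no cycle made of such steps, and on the torus such a cycle has at least $\ell>N$ sites. So the walk ends at an occupied site $x$ with every $x+e_k$ vacant. Likewise there is an occupied site $y$ with every $y-e_k$ vacant.

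The $2d$ edges $(x,x+e_k)$ and $(y-e_k,y)$ are distinct. By (4) they contribute $\frac12\varepsilon_{\eta_x}+\frac12\varepsilon_{\eta_y}\ge\varepsilon_*$. All other edges contribute nonnegatively. ∎

### 3.2 Proof of Theorem 1(a)

On $\mathbb Z^d$, (6) and Lemma 6 give $H\ge\varepsilon_*$ on $\Omega^\perp$. By (3), the spectrum contains a nondegenerate interval with left endpoint $\varepsilon_*$. Hence $\gamma(\mathbb Z^d)=\varepsilon_*$.

On $\mathbb N^{d'}\times\mathbb Z^{d-d'}$, use the second inequality of Lemma 5 in the directions $k\le d'$, and the first in the other directions. For each $k\le d'$, telescoping leaves a term $G^+\ge0$ at each site with $x_k=0$.

Choose $x$ and $y$ as in Lemma 6. Now $y-e_k$ may lie outside the domain. In that case the boundary term at $y$ replaces the missing edge, because $G^+(a)\ge W^+(0,a)$. This gives the stated lower bound on $\Omega^\perp$.

For the upper bound, note that $K_i$ is a sum of one-dimensional operators acting on separate coordinates. On a half-line the bottom of the spectrum is at most $\varepsilon_i^k$, as one sees by translating finitely supported trial functions from $\mathbb Z$. If $t_i^k<0$, the bottom is $0$, with eigenvector $\exp(t_i^kx_k)$. The operator in direction $d$ has a nondegenerate interval starting at $\varepsilon_i^d$ as its spectrum. So the bottom of $\operatorname{spec}K_i$ is not isolated, and it is at most the sum displayed in (a). ∎

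### 3.3 Fully occupied segments

To treat dense configurations on the torus we need one more estimate. It adapts the three-site computation of Fill [8] and the argument of Greaves and Zhu [9] for biased adjacent transpositions. The use of angles between neighbouring projections goes back to [10].

**Lemma 7.** Let $I=\{x,x+e_k,\dots,x+ne_k\}$, and let $F_I$ project onto the configurations with no vacancy in $I$. Then $H_I\ge4(n+1)^{-2}F_I$.

*Proof.* Every interaction in $I$ commutes with $F_I$, so we work in the range of $F_I$. By (2) and the pigeonhole principle, $H_I$ has trivial kernel there.

Put $p_{ab}=\lambda_b^2/(\lambda_a^2+\lambda_b^2)$. On two occupied sites, $\ker h$ has the orthonormal basis
$$\omega_{ab}=\sqrt{p_{ab}}\,|ab\rangle+\sqrt{p_{ba}}\,|ba\rangle,$$
indexed by unordered pairs $a\neq b$. On three occupied sites, we compute the cosines of the principal angles between $\ker h_{12}$ and $\ker h_{23}$, separately for each particle content.

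* *Content $a,a,a$.* Both kernels are trivial.
* *Content $a,a,b$.* The kernels are spanned by $\omega_{ab}\otimes|a\rangle$ and $|a\rangle\otimes\omega_{ab}$. Their overlap is $\sqrt{p_{ab}p_{ba}}\le\frac12$.
* *Content $a,b,c$, all distinct.* The $3\times3$ overlap matrix $S$ has zero diagonal. Its other entries are $S_{ca}=\langle\omega_{ab}\otimes c,\ a\otimes\omega_{bc}\rangle=\sqrt{p_{ab}p_{bc}}$ and their permutations. Set
$$\theta=p_{ab}p_{bc}p_{ca}+p_{ba}p_{cb}p_{ac}=\frac{2\lambda_a^2\lambda_b^2\lambda_c^2}{(\lambda_a^2+\lambda_b^2)(\lambda_b^2+\lambda_c^2)(\lambda_c^2+\lambda_a^2)}\le\frac14 .$$
Using $p_{ab}+p_{ba}=1$, one finds $\det S=\theta$ and $\operatorname{tr}S^*S=1+2\theta$. One singular value is $1$, by (2). So the other two both equal $\sqrt\theta\le\frac12$.

By Jordan's lemma on two projections, the space splits orthogonally into blocks of two kinds. On the first kind, $h_{12}$ and $h_{23}$ commute. On the second, they are rank-one projections onto unit vectors with overlap at most $\frac12$.

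Let $h_1,\dots,h_n$ be the consecutive interactions in $I$, and put $v_j=\|h_j\psi\|$. Cauchy–Schwarz over the blocks gives
$$\operatorname{Re}\langle h_j\psi,h_{j+1}\psi\rangle\ge-\tfrac12v_jv_{j+1}.$$
Nonadjacent interactions are commuting projections, so their products are nonnegative. Therefore
$$\|H_I\psi\|^2\ge\sum_{j=1}^nv_j^2-\sum_{j=1}^{n-1}v_jv_{j+1}\ge\Big(1-\cos\frac\pi{n+1}\Big)\sum_{j=1}^nv_j^2 .$$
The last step uses the largest adjacency eigenvalue of a path. Since $\sum_jv_j^2=\langle\psi,H_I\psi\rangle$, every nonzero eigenvalue is at least $1-\cos\frac{\pi}{n+1}\ge4(n+1)^{-2}$. ∎

### 3.4 Proof of Theorem 1(b) and (c)

For the segment $I$ starting at $x$ in direction $k$, we claim that every configuration satisfies
$$\varepsilon^k_{\eta_x}\le F_I(\eta)+4n\sum_{e\subset I}W_e(\eta).$$
This is clear if $I$ is full. Otherwise $|\tau_{\eta_y}|$ vanishes at some $y\in I$. Cauchy–Schwarz along $I$ and (4) then give $\tau_{\eta_x}^2\le4n\sum_{e\subset I}W_e(\eta)$. The claim follows because $\varepsilon_a^k\le\tau_a^2$.

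Sum over $x$ and $k$. Each edge lies in $n$ segments, so Lemma 7 and (6) give
$$\sum_i\varepsilon_iN_i\le\Big(\frac{n(n+1)^2}4+4n^2\Big)H\le5n^3H.$$
This is (b).

Now let $\ell\ge5n^3$, and consider a sector with $N\ge1$ particles in total. If $N<\ell$, then $H\ge\varepsilon_*$ by (6) and Lemma 6. If $N\ge\ell$, then $H\ge\varepsilon_*$ by (b). By (3), $\varepsilon_*$ is an eigenvalue. This proves (c) when $\varepsilon_*>0$. If $\varepsilon_*=0$, then some $t_i=0$, and (3) gives the eigenvalue $1-\cos(2\pi/\ell)$. ∎

## 4. Proof of Theorem 2

In this section $c$ and $C$ denote positive constants that depend only on $d$, $n$ and the parameters. Their values may change from line to line. Up to translation there are finitely many domains with at most $n$ sites, so we may assume $|\Lambda|>n$. Then every ball $B_x:=B(x,n)$ has more than $n$ sites.

Let $\mu_i$ be the bottom of the spectrum in the sector with exactly two particles, both of species $i$. This sector has trivial kernel, so $\mu_i$ is also its gap. Restricting to invariant subspaces gives
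$$\gamma(\Lambda)\le\min_i\gamma_i(\Lambda)\le\min_i\min(\kappa_i,\mu_i). \tag{7}$$

Identify that sector with the symmetric functions $\Phi\in\ell^2(\Lambda^2)$ that vanish on the diagonal. Its energy form is
$$\langle\Phi,(K_i\otimes1+1\otimes K_i)\Phi\rangle=2\sum_y\sum_e|\nabla_e\Phi(\cdot,y)|^2 . \tag{8}$$
Indeed, the terms with $y\notin e$ are the hopping terms, and the two terms with $y\in e$ add up to the penalty for $|ii\rangle$. In particular $\mu_i\le4d$.

Steps 1 and 2 below show that $\gamma(\Lambda)\ge c\min_i\min(\kappa_i,\mu_i)$. Step 3 shows that $\mu_i\ge c\kappa_i^{1+d/2}$. Together with (7) and $\kappa_i\le 2d$, these prove the theorem.

### Step 1. In a sector with all $N_i\le1$, the gap is at least $c\kappa(\Lambda)$

We compare with independent particles, using the path method of Diaconis and Saloff-Coste [11].

Let $M\ne\emptyset$ be the set of species present. The configurations form the set $X\subseteq\Lambda^M$ of tuples with distinct entries. Extend $\pi(\mathbf x)=\exp(2\sum_{i\in M}t_i\cdot x_i)$ to all of $\Lambda^M$.

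Let $\mathcal E(f)$ be the form (1) on $X$, where $D=0$. Let $\mathcal E_0$ be the same expression on $\Lambda^M$, summed over the edges of the Cartesian product graph. Then $\mathcal E_0$ is the form of $\sum_{i\in M}K_i$, with $K_i$ acting on the $i$th coordinate. The gap of this operator is at least $\kappa(\Lambda)$.

Choose a map $\rho:\Lambda^M\to X$ that is the identity on $X$ and moves each coordinate by at most $n$. This can be done greedily, since $|B_x|>n$. The map $\rho$ is at most $C$-to-one and changes $\pi$ by a bounded factor. So if $f\in\ell^2(X,\pi)$, then $f\circ\rho\in\ell^2(\Lambda^M,\pi)$. We claim that
$$\mathcal E_0(f\circ\rho)\le C\,\mathcal E(f). \tag{9}$$

Let $\mathbf x,\mathbf y$ be adjacent in $\Lambda^M$, and put $\mathbf u=\rho(\mathbf x)$, $\mathbf v=\rho(\mathbf y)$. Join each $u_i$ to $v_i$ by a path of length at most $2n+1$. The union $U$ of these paths has at most $n(2n+2)$ sites.

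There is a permutation of $U$ that preserves each connected component and sends every $u_i$ to $v_i$. It is a product of at most $C$ edge transpositions in $U$. Thus at most $C$ swaps lead from $\mathbf u$ to $\mathbf v$, and particle $i$ stays within distance $C$ of $x_i$ throughout.

All weights along this sequence are therefore comparable to $\pi(\mathbf x)$. Also, any given swap between two configurations is used by at most $C$ pairs $\{\mathbf x,\mathbf y\}$. Applying Cauchy–Schwarz along each sequence and summing proves (9).

The projection of $f\circ\rho$ onto the null space of $\mathcal E_0$ is a constant $\alpha$, with $\alpha=0$ if $\pi$ is not summable. Hence
$$\kappa(\Lambda)\sum_X\pi|f-\alpha|^2\le\kappa(\Lambda)\sum_{\Lambda^M}\pi|f\circ\rho-\alpha|^2\le\mathcal E_0(f\circ\rho)\le C\mathcal E(f).$$
Since $\alpha\sqrt\pi|_X\in\ker H_\Lambda$, this proves Step 1.

### Step 2. In a sector with $N_i=N\ge2$, we have $H_\Lambda\ge c\mu_i(N-1)$

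Here the total number of particles is unbounded. We handle this with annihilation operators adapted to the local ground states.

Let $q_x$ project onto species $i$ at site $x$. Define an operator $b_x$, supported in $B_x$, by
$$b_x\Psi_M^{B_x}=\begin{cases}\exp(t_i\cdot x)\,\Psi^{B_x}_{M\setminus\{i\}},&i\in M,\\0,&i\notin M,\end{cases} \tag{10}$$
and by $b_x=0$ on $(\ker H_{B_x})^\perp$. The factor $\exp(t_i\cdot x)$ makes this definition covariant under translations of the pair $(x,B_x)$.

For any finite $B\supseteq B_x$,
$$\Psi_M^B=\sum_{M'\subseteq M}\Psi_{M'}^{B_x}\otimes\Psi_{M\setminus M'}^{B\setminus B_x}.$$
Consequently (10) remains true with $\Psi^B$ in place of $\Psi^{B_x}$ on both sides.

For an edge $e=(x,x')$, put $B_e=B_x\cup B_{x'}$, and let $\nabla_eb$ denote $\nabla_e$ applied to the map $x\mapsto b_x$. We have
$$(\nabla_eb)^*(\nabla_eb)\le CH_{B_e}, \tag{11}$$
$$b_x^*b_x\le C\sum_{z\in B_x}q_z, \tag{12}$$
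$$q_x\le C(b_x^*b_x+H_{B_x}), \tag{13}$$
$$q_xq_y\le CH_{B(x,4n+1)}\quad\text{if }0<\operatorname{dist}(x,y)\le4n+1. \tag{14}$$

To prove these, recall that positive semidefinite matrices with $\ker A'\subseteq\ker A$ satisfy $A\le CA'$ for some $C$. Up to translation only finitely many matrices occur here, so it suffices to check the kernel inclusions.

* For (11), use (2) and the extension of (10) to $B_e$.
* For (12), $b_x$ annihilates every state with no particle of species $i$ in $B_x$.
* For (13), the kernel of the right side is spanned by the $\Psi_M^{B_x}$ with $i\notin M$.
* For (14), no ground state contains two particles of species $i$.

Let $\psi$ be a finitely supported unit vector in the sector. Write $\langle A\rangle=\langle\psi,A\psi\rangle$ and $E=\langle H_\Lambda\rangle$. Each edge lies in boundedly many of the local sets above. So (14) gives
$$\sum_{0<\operatorname{dist}(x,y)\le4n+1}\langle q_xq_y\rangle\le CE. \tag{15}$$
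For finite $B$, the operator $H_B$ commutes with $N_i$ and with every $q_z$, $z\notin B$. Hence
$$\sum_{z\notin B}\langle H_Bq_z\rangle\le N\langle H_B\rangle. \tag{16}$$

Call $x,y$ *far* if $\operatorname{dist}(x,y)>2n$, so that $B_x\cap B_y=\emptyset$. Define a vector-valued function by
$$\Phi(x,y)=\begin{cases}b_xb_y\psi,&x,y\text{ far},\\0,&\text{otherwise}.\end{cases}$$
It is symmetric and finitely supported, and it vanishes on the diagonal. Put $Z=\sum_{x,y}\|\Phi(x,y)\|^2$. Applying (8) to each component gives
$$\mu_iZ\le2\sum_{y,e}\|\nabla_e\Phi(\cdot,y)\|^2 .$$

If both endpoints of $e$ are far from $y$, then (11) and (12) bound the summand by $C\sum_{z\in B_y}\langle H_{B_e}q_z\rangle$. By (16), these terms total at most $CNE$.

The remaining terms total at most $C\sum_{\operatorname{dist}(x,y)=2n+1}\|b_xb_y\psi\|^2$. By (12) and (15), this is at most $CE$. Thus
$$\mu_iZ\le CNE. \tag{17}$$

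For far $x,y$, two applications of (13) give
$$q_xq_y\le C\big(b_x^*b_x\,b_y^*b_y+b_x^*b_x\,H_{B_y}+H_{B_x}q_y\big).$$
Sum this over far pairs using (12) and (16), and use (15) for the other pairs. We obtain
$$N(N-1)=\sum_{x\ne y}\langle q_xq_y\rangle\le CZ+CNE.$$
Multiply by $\mu_i\le4d$ and apply (17). This gives $\mu_i(N-1)\le CE$, as claimed.

### Step 3. We have $\mu_i\ge c\kappa_i^{1+d/2}$

Assume $\kappa_i>0$. If $\ker K_i=0$, then (8) gives $\mu_i\ge2\kappa_i$, which suffices.

Otherwise $\ker K_i$ is spanned by a unit vector $u(x)\propto\exp(t_i\cdot x)$, and $\nu=u^2$ is a probability measure. We have
$$K_i\otimes1+1\otimes K_i\ge\kappa_i\big(1-|u\otimes u\rangle\langle u\otimes u|\big).$$
If $\Phi$ vanishes on the diagonal, then $|\langle u\otimes u,\Phi\rangle|^2\le(1-\sum_x\nu(x)^2)\|\Phi\|^2$. Therefore
$$\mu_i\ge\kappa_i\sum_x\nu(x)^2 .$$

By (1), every bounded real function $f$ on $\Lambda$ satisfies
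$$\kappa_i\operatorname{Var}_\nu f\le\sum_{(x,x+e_k)}\nu(x)\,|f(x+e_k)-f(x)|^2.$$
For a truncation of one coordinate function, the right side is at most $1$. Removing the truncation gives $\operatorname{Var}_\nu(x_k)\le1/\kappa_i$ for each $k$.

By Chebyshev's inequality, some cube of side $2\sqrt{2d/\kappa_i}$ has $\nu$-mass at least $\frac12$. It contains at most $C\kappa_i^{-d/2}$ sites. Cauchy–Schwarz gives $\sum_x\nu(x)^2\ge c\kappa_i^{d/2}$. This completes the proof of Theorem 2. ∎

## 5. The geometric classification

### Proof of Theorem 3

The set of $R$-traps decreases as $R$ increases. By Theorem 2, it suffices to show for each species that $\kappa_i>0$ if and only if it has finitely many $R$-traps for some integer $R\geq1$. Write $t=t_i$.

*Suppose the set $F$ of $R$-traps is finite.* For $x\notin F$, choose $Tx\in B(x,R)$ with $t\cdot(Tx-x)\ge1$. Choose $j$ so large that $\exp(-j)(2jR+1)^{d/2}\le\frac12$. Outside the finite set $F'=\bigcup_{x\in F}B(x,jR)$, the iterate $T^j$ is defined and is at most $(2jR+1)^d$-to-one.

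Telescope $\exp(-t\cdot(y-x))\phi(y)$ along a shortest path from $x$ to $T^jx$. This gives
$$|\phi(x)|\le\exp(-j)\,|\phi(T^jx)|+C'\sum_{e\subset B(x,jR)}|\nabla_e\phi|\qquad(x\notin F'),$$
with $C'$ independent of $x$. For $\phi$ vanishing on $F'$, taking $\ell^2$ norms yields
$$\|\phi\|\le\tfrac12\|\phi\|+C''\langle\phi,K_i\phi\rangle^{1/2}.$$
So the form of $K_i$ has a positive lower bound on a subspace of finite codimension. Its spectral projection onto some neighbourhood of $0$ therefore has finite rank, and $\kappa_i>0$.

*Suppose there are infinitely many $R$-traps for every $R$.* We use the standard volume-growth argument. For an $R$-trap $x$, set
$$v(r)=\sum_{y\in B(x,r)}\exp(2t\cdot(y-x)).$$
Then $v(0)=1$ and $v(R)\le8(2R+1)^d$. So some $r<R$ satisfies
$$\frac{v(r+1)}{v(r)}-1\le\delta_R:=\big(8(2R+1)^d\big)^{1/R}-1.$$

Let $\phi(y)=\exp(t\cdot(y-x))\mathbf 1_{B(x,r)}(y)$. Only edges leaving the ball carry energy, and (1) gives
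$$\langle\phi,K_i\phi\rangle\le2d\,(v(r+1)-v(r))\le2d\,\delta_R\|\phi\|^2 .$$
Two traps at distance greater than $2R+1$ give a two-dimensional space on which this bound holds. Since $\dim\ker K_i\le1$, we get $\kappa_i\le2d\,\delta_R$. Letting $R\to\infty$ gives $\kappa_i=0$. ∎

### Proof of Corollary 4

(a) The half-space is connected, and its graph distance is the $\ell^1$ distance. To see this, reorder the steps of a shortest lattice path so that those increasing $m\cdot x$ come first.

If $t_i$ is not of the form $-sm$ with $s\ge0$, then the open cone $\{v:m\cdot v>0,\ t_i\cdot v>0\}$ is nonempty. It contains an integer vector $v$ with $t_i\cdot v\ge1$, so there are no $\|v\|_1$-traps.

If $t_i=-sm$, then every site with $s\,m\cdot x<1$ is an $R$-trap for all $R$. There are infinitely many such sites. Indeed, for $d\ge2$ the slab $0\le m\cdot x\le\|m\|_\infty$ contains infinitely many lattice points. By pigeonholing and taking differences, so does every slab $0\le m\cdot x<\delta$ with $\delta>0$.

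(b) If some $t_i^k>0$, moving in direction $e_k$ shows that there are no $R$-traps for large $R$. If all $t_i^k<0$, then for large $R$ a site with a coordinate at least $R$ is not an $R$-trap. If the maximum is $t_i^k=0$, then every site of the $k$th axis is an $R$-trap for all $R$.

(c) On an interval with $\ell$ sites, $K_i=\nabla^*\nabla$. The matrix $\nabla\nabla^*$ is tridiagonal of size $\ell-1$, with diagonal entries $1$ and off-diagonal entries $-\frac12\operatorname{sech}t_i$. By separation of variables, a box with sides $\ell_k\ge2$ has
$$\kappa(\Lambda)=\min_{i,k}\big(1-\operatorname{sech}(t_i^k)\cos(\pi/\ell_k)\big).$$
Now apply Theorem 2. ∎

## 6. Remarks

**Phases.** The model in [1] allows a relative phase in each vector $\lambda_a|ab\rangle-\lambda_b|ba\rangle$. Phases leave the eigenvalues of (5) unchanged and only shift $\xi$ in (3). Thus $\gamma(\mathbb Z^d)=\varepsilon_*$ also holds with arbitrary phases. This proves the conjecture of [1] for the infinite chain in full generality.

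**Open chains can have a smaller gap.** For $n\ge3$, that conjecture would be false if read as a statement about the limit of the gaps of open chains. Give all species the same parameter $\lambda$, and consider the sector with one particle of each species on a chain with at least $n$ sites.

Under the normalized measure $\pi$, the order of the particles is uniform and independent of the occupied set. Let $r$ be the rank of particle $1$ from the left, and take $f=\cos(\pi(r-\frac12)/n)$. This function has mean zero, and it changes only when particle $1$ swaps with an adjacent particle. By (1), its Rayleigh quotient is at most
$$\frac{\frac12\sum_{r=1}^{n-1}|f(r+1)-f(r)|^2}{\sum_{r=1}^n|f(r)|^2}=1-\cos\frac\pi n .$$
In contrast, $\varepsilon_*\to1$ as $\lambda\to0$.

**The size of the torus.** The threshold $5n^3$ is not optimized, but some dependence on $n$ is necessary. Suppose $n\ge|\mathbb T|$ and all species have the same parameters. On a fully occupied sector with distinct species, each interaction is $\frac12(1-\text{swap})$. This sector has the eigenvalue $1-\cos(2\pi/\ell)$, whatever the value of $\varepsilon_*$.

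**A bound state does not imply a gap.** It was suggested in [3] that the single-species model is gapped whenever its one-particle zero mode is normalizable. Theorem 3 gives a counterexample. Take $t_1=(-2,1)$ and the comb
$$\Lambda=(\mathbb N\times\{0\})\cup\{(2j,s):0\le s\le j\}\subset\mathbb Z^2.$$
Then $\sum_{x\in\Lambda}\exp(2t_1\cdot x)<\infty$. However, the tip $(2j,j)$ is an $R$-trap for every $j\ge R$, so $\gamma(\Lambda)=0$.
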